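\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}

\title{Orthogonal Discriminants of Groups of Lie Type\\ in Odd Characteristic}
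\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract.}
We give a formula for the orthogonal discriminant of every ordinary
irreducible character of even degree and indicator $+$ of every finite
reductive group of odd characteristic. Twisted groups and groups with
disconnected centre are included. The main step is a product formula, uniform
in the type and in the parameters, for the determinant of the invariant form
on a simple module of an Iwahori--Hecke algebra. Modulo $2$, the exponent of
each cyclotomic polynomial is a sum of scalar products, taken over the odd
degree characters of the Weyl group. We obtain it by evaluating the
determinant of the matrix valued Dunkl weight function.
\\
MSC: 20C33; 20C08; 20C15; 11E12.
\\
{\sc keywords:} orthogonal discriminants; finite reductive groups;
Iwahori--Hecke algebras; Dunkl operators.

\section{Introduction}

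Let $\chi$ be an ordinary irreducible character of a finite group, of even
degree and indicator $+$. Its {\em orthogonal discriminant} $\disc(\chi)$ is
the square class of the character field that gives the discriminant of the
invariant form in any representation affording $\chi$ \cite{DetChar}. Nebe and
Parker \cite{NP} showed that it decides between the types $O+$ and $O-$ modulo
all primes not dividing the group order. They also gave methods to compute it,
while pointing out that these need not always succeed. Tables for many
individual simple groups have been produced since \cite{Atlas}.

Most finite simple groups are of Lie type, and for these one needs formulas.
Such formulas are known for $\SL_2(q)$ \cite{BraunNebe}, for $\SL_3(q)$ and
$\SU_3(q)$ \cite{HoyerNebe}, and, for odd $q$, for $G_2(q)$ and $\GL_n(q)$
\cite{Thesis,HoyerGL}. The work closest to ours is Hoyer's thesis
\cite{Thesis}. It restricts to a Borel subgroup and shows that in odd
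characteristic the difficulty lies in the Hecke algebras of the principal
series. The determinants for Hecke algebras have been approached one type at a
time, through tableaux in the classical types \cite{DipperJames,JamesMathas}
and through the machine computation of Gram matrices in the exceptional types
\cite{GeckMueller}.

Here we determine $\disc(\chi)$ for all finite reductive groups of odd
characteristic (Theorem \ref{main}). This rests on a single formula for the
Hecke algebras of all Weyl groups $W$, with equal or unequal parameters
(Theorem \ref{hecke}). Let $\tau\in\Irr(W)$ have even degree. Modulo squares,
the determinant of the corresponding module of the generic Hecke algebra is a
monomial times a product of cyclotomic polynomials, and the exponent of
$\Phi_e$ is
$$\sum_{n\geq 1}\ \sum_{\substack{\mu\in\Irr(W),\ \mu(1)\text{ odd}\\
\omega_\mu=\omega_\tau+ne}} \langle \tau\psi_n,\mu\rangle \pmod 2 .$$
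In this sum $\psi_n(w)$ is the trace of $w^n$ in the reflection
representation, and $\omega_\mu$ is the scalar by which the weighted sum of all
reflections acts in $\mu$. So the character table of $W$ and its power maps
give all cyclotomic factors, without matrices or decomposition numbers. For
$E_8$ each exponent is a sum of at most eight scalar products.

The degree of the monomial is given by a trace formula. Its coefficient is
fixed by the orthogonal determinant of $\tau$ itself, a number that is
independent of $q$ and known for all Weyl groups \cite{JamesMurphy,Thesis}.
Apart from the bad primes this number also follows from our formula (Corollary
\ref{weyl}). As an application we find that the discriminant fields are
abelian over $\Q$, except possibly for certain characters attached to $E_7$
and $E_8$ (Corollary \ref{abelian}).

We do not treat groups of characteristic $2$, and we say nothing about Brauer
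characters beyond what follows by reduction. Nor do we settle the question
raised in \cite{NP} whether orthogonal discriminants always have even
valuation at the dyadic primes.

\section{Overview of the paper}

Section \ref{forms} collects what we need about bilinear forms. In Section
\ref{heckealg} we state the product formula for Hecke algebras and determine
the degree of its monomial.

The cyclotomic factors are found in Section \ref{dunkl}. The simple modules of
the Hecke algebra are monodromy representations, depending holomorphically on
the logarithm $c$ of the parameter. Shelley-Abrahamson \cite{SA} constructed an
invariant form on them which is at the same time the weight function of an
inner product on vector valued polynomials. We compute the Gram determinants
of this inner product from a Koszul complex. A limit theorem of Szeg\H{o} type
then recovers the determinant of the weight function as an infinite product in
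$c$ (Theorem \ref{product}), whose zeros can be read off.

Section \ref{lie} passes from Hecke algebras to groups, and Section
\ref{examples} works through two examples.

\section{Bilinear forms}\label{forms}

A {\em space} is a finite dimensional vector space $X$ over a field of
characteristic $0$ with a non-degenerate symmetric bilinear form. We write
$\det(X)$ for the square class of a Gram determinant and, in even dimension,
$\disc(X):=(-1)^{\dim(X)/2}\det(X)$. Both are multiplicative on orthogonal
sums.

\begin{remark}\label{skew}
\begin{itemize}
\item[(a)] A similarity $X\to X'$ with multiplier $\lambda$ gives
$\det(X')=\lambda^{\dim(X)}\det(X)$.
\item[(b)] If $A\in\End(X)$ is invertible and skew-adjoint, then $\det(A)$
represents $\det(X)$. Indeed the product of the Gram matrix and $A$ is
skew-symmetric, so its determinant is the square of a Pfaffian
(cf.\ \cite{DetChar}).
\end{itemize}
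\end{remark}

Let $K$ be a real number field and $K'$ an extension in which $K$ is
algebraically closed. Then $K^\times/(K^\times)^2$ embeds into
$K'^\times/(K'^\times)^2$, and irreducible polynomials over $K$ stay
irreducible over $K'$. For $d\geq 3$ let $\zeta_d$ be a primitive $d$-th root
of unity. Put $f_d:=[K(\zeta_d):K]$, an even number, and let
$\delta_d\in K^\times/(K^\times)^2$ be the discriminant of the field extension
$K(\zeta_d)/K$. Part (b) of the next lemma is Nebe's formula for $p$-groups
\cite{OrthDisc}.

\begin{lemma}\label{cyclotomic}
Let $X$ be a space over $K'$.
\begin{itemize}
\item[(a)] If $X$ has an isometry $g$ with $\Phi_d(g)=0$ for some $d\geq 3$,
then $f_d$ divides $\dim(X)$ and $\disc(X)=\delta_d^{\dim(X)/f_d}$.
\item[(b)] The same conclusion holds with $d=p$ if $p$ is an odd prime and a
$p$-group acts on $X$ by isometries without non-zero fixed vectors.
\end{itemize}
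\end{lemma}

\begin{proof}
(a) The characteristic polynomial of $g$ is a product of $\dim(X)/f_d$ minimal
polynomials over $K$ of primitive $d$-th roots of unity $\zeta$. Apply Remark
\ref{skew} (b) to $g-g^{-1}$. Each of these factors contributes
$$(-1)^{f_d/2}N_{K(\zeta)/K}(\zeta-\zeta^{-1})=y^2,\qquad
y:=\prod_{\sigma}\sigma(\zeta-\zeta^{-1}),$$
to $\disc(X)$. Here $\sigma$ runs through representatives of
$\Gamma:=\Gal(K(\zeta_d)/K)$ modulo the complex conjugation $\iota$. The group
$\Gamma$ acts on $y$ through the transfer
$\Gamma\to\langle\iota\rangle\cong\{\pm1\}$, $\gamma\mapsto\gamma^{f_d/2}$.
Now $\gamma^{f_d/2}\neq 1$ exactly when $\langle\gamma\rangle$ has odd index,
that is, when multiplication by $\gamma$ is an odd permutation of $\Gamma$.
Hence $y/\sqrt{\delta_d}\in K$.

(b) We may assume that $X\neq 0$ and that the action is faithful. Let $z$ be
a central element of order $p$. Apply induction on the dimension to the fixed
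space of $z$, and (a) to its orthogonal complement.
\end{proof}

\section{Hecke algebras}\label{heckealg}

\subsection{Simple modules and their forms}\label{simple}

For the facts recalled here see \cite[Sections 7.2, 8.1, 9.3]{GeckPfeiffer}.
Let $W$ be a finite Weyl group, not necessarily irreducible, and
$\mathcal R$ the set of all its reflections. Fix a function
$L:\mathcal R\to\Z_{>0}$ that is constant on conjugacy classes. For $w\in W$
let $|w|$ be the sum of the values of $L$ along a reduced expression.

The Hecke algebra $H$ over $\Z[u^{\pm1}]$ has the basis $(T_w\mid w\in W)$,
with $(T_s-u^{L(s)})(T_s+1)=0$ for the simple reflections $s$, and the
involution $T_w^*:=T_{w^{-1}}$. It is split semisimple over $\Q(\sqrt u)$. For
$\tau\in\Irr(W)$ let $V_\tau$ be the simple module whose character $\tau_u$
specialises to $\tau$ at $\sqrt u=1$. Specialising $\sqrt u$ to any positive
real number again gives a semisimple algebra, split over $\R$, whose
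irreducible characters are the specialised $\tau_u$.

We say that $L$ {\em splits} $\tau$ if $V_\tau$ can be realised over $\Q(u)$,
and we then regard $V_\tau$ as a module over this field. This holds unless
$\tau$ has an {\em exceptional factor} on some irreducible component of $W$,
namely
\begin{itemize}
\item of degree $512$ on $E_7$ or of degree $4096$ on $E_8$, with $L$ odd on
that component, or
\item of degree $2$ on $G_2$, with the two values of $L$ of different parity.
\end{itemize}
The substitution $\sqrt u\mapsto-\sqrt u$ turns an exceptional factor into a
different one. Note that $2L$ splits every $\tau$.

Assume that $L$ splits $\tau$, and let $\rho$ be a matrix representation on
$V_\tau$. The Schur relations read
\begin{equation}\label{schur}
\sum_{w\in W}u^{-|w|}\rho(T_w)_{ij}\,\rho(T_{w^{-1}})_{kl}
=\begin{cases}s_\tau&\text{if }(k,l)=(j,i),\\ 0&\text{otherwise,}\end{cases}
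\end{equation}
where $0\neq s_\tau\in\Z[u^{\pm1}]$ is the Schur element. The matrix
$\sum_w u^{-|w|}\rho(T_w)^{tr}\rho(T_w)$ defines a symmetric form on $V_\tau$
for which $h^*$ is adjoint to $h$. Such a form is unique up to scalars, and
this one is positive definite for every ordering with $u>0$. If $\tau(1)$ is
even, then $\det(V_\tau)$ is a well-defined square class of $\Q(u)$.

\begin{lemma}\label{element}
Let $\tau(1)$ be even and $u_0>0$. There is a rational linear combination $h$
of the elements $T_w-T_{w^{-1}}$ such that $F(u):=\det\rho(h)\in\Q[u^{\pm1}]$
vanishes neither at $1$ nor at $u_0$. Then $F(u)$ represents $\det(V_\tau)$,
and $F(1)$ represents the orthogonal determinant of $\tau$.
\end{lemma}

\begin{proof}
At a positive real value of $u$ the specialised module is absolutely simple
and carries a positive definite invariant form. So the images of the
$T_w-T_{w^{-1}}$ span the space of all skew-adjoint maps, which contains
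invertible ones as $\tau(1)$ is even. Hence $F(1)F(u_0)$ is a non-zero
polynomial in the coefficients of $h$. The rest is Remark \ref{skew} (b).
\end{proof}

\subsection{The product formula}

Let $\h$ be the real reflection representation of $W$. For $n\geq1$ the
function $\psi_n(w):=\tr(w^n\mid\h)$ is a virtual character of $W$. For
$\mu\in\Irr(W)$ put
$$\omega_\mu:=\sum_{s\in\mathcal R}L(s)\frac{\mu(s)}{\mu(1)}\in\Z .$$

\begin{definition}\label{invariants}
Let $\tau\in\Irr(W)$ be of even degree and split by $L$. Let
$d_\tau\in\Q^\times$ represent the determinant of the $W$-invariant form in a
rational representation affording $\tau$. For $e\geq2$ put
$$a_e(\tau):=\sum_{n\geq1}\ \sum_{\omega_\mu=\omega_\tau+ne}
\mu(1)\langle\tau\psi_n,\mu\rangle .$$
With $Z_\pm(u):=\sum_{w\in W}(\pm u)^{-|w|}\tau_u(T_wT_{w^{-1}})$ put
$$k(\tau):=\frac{\tau(1)^2}{4}\left(1-\Bigl|\lim_{u\to0}
\frac{Z_-(u)}{Z_+(u)}\Bigr|\right).$$
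Finally define
$$D_\tau(u):=d_\tau\,u^{k(\tau)}\prod_{e\geq2}
\bigl(\Phi_e(1)\,\Phi_e(u)\bigr)^{a_e(\tau)} .$$
\end{definition}

All sums and products here are finite, and $k(\tau)$ is an integer by Lemma
\ref{monomial} below.

\begin{theorem}\label{hecke}
Let $\tau\in\Irr(W)$ be of even degree and split by $L$. Then
$$\det(V_\tau)=D_\tau(u)\,(\Q(u)^\times)^2 .$$
The parity of $a_e(\tau)$ does not change if the condition
$\omega_\mu=\omega_\tau+ne$ in its definition is replaced by
$\omega_\mu=\omega_\tau-ne$.
\end{theorem}

The proof is completed in Subsection \ref{proofhecke}. The theorem also has a
consequence for the Weyl group itself, valid in blocks of any defect.

\begin{corollary}\label{weyl}
Let $\ell$ be a prime that does not divide $s_\tau$ in $\Z[u^{\pm1}]$. Then
the exponent of $\ell$ in $d_\tau$ is congruent to
$\sum_{j\geq1}a_{\ell^j}(\tau)$ modulo $2$.
\end{corollary}

\begin{proof}
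Choose an $H$-lattice in $V_\tau$ over the discrete valuation ring
$\Z[u]_{(\ell)}$. As $s_\tau$ is a unit, \eqref{schur} shows that its
reduction modulo $\ell$ is absolutely simple. Scale the form so that it is
integral on the lattice and non-zero modulo $\ell$. The radical of its
reduction is a proper submodule and hence $0$. So $\det(V_\tau)$ is
represented by a unit, and the exponent of $\ell$ in
$d_\tau\prod_e\Phi_e(1)^{a_e(\tau)}$ is even. Finally $\Phi_e(1)=\ell$ if $e$
is a power of $\ell$, and $\Phi_e(1)$ is prime to $\ell$ otherwise.
\end{proof}

For constant $L$ the hypothesis holds for all primes that are good for $W$.

\subsection{The order at $u=0$}

The following argument uses the leading matrix coefficients of Geck
\cite{GeckLeading}.

\begin{lemma}\label{monomial}
The limit in Definition \ref{invariants} exists, $k(\tau)$ is an integer, and
$\det(V_\tau)$ has order $k(\tau)$ modulo $2$ at $u=0$.
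\end{lemma}

\begin{proof}
Order $\R((u))$ so that $u>0$. Over this field the positive definite form on
$V_\tau$ has an orthogonal basis $(b_i)$ with norms $u^{\epsilon_i}$, where
$\epsilon_i\in\{0,1\}$. Let $n_0$ and $n_1$ be the numbers of indices with
$\epsilon_i=0$ and $\epsilon_i=1$. The order in question is $n_1$, and
$n_1\equiv n_0n_1\pmod 2$ because $n_0+n_1$ is even.

Put $v:=\sqrt u$ and let $(r_{ij}(w))$ be the matrix of $v^{-|w|}T_w$ in the
orthonormal basis $(v^{-\epsilon_i}b_i)$. Then
$$r_{ij}(w)=r_{ji}(w^{-1})\in v^{|w|+\epsilon_i+\epsilon_j}\,\R((u)),$$
and \eqref{schur} gives $\sum_w r_{ij}(w)^2=s_\tau$ for all $i,j$. Let $a$ be
the order of $s_\tau$ in $u$. Leading terms of real squares cannot cancel, so
each $r_{ij}(w)$ has order at least $a$ in $v$. Equality forces
$|w|\equiv a+\epsilon_i+\epsilon_j\pmod2$. Therefore
$$\sum_w(-1)^{|w|}r_{ij}(w)^2=(-1)^{a+\epsilon_i+\epsilon_j}s_\tau\,(1+O(u)).$$
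Summing over $i$ and $j$ we get $Z_+=\tau(1)^2s_\tau$ and
$Z_-=(\pm(n_0-n_1)^2+O(u))s_\tau$. Hence $k(\tau)=n_0n_1$.
\end{proof}

\section{The Dunkl weight function}\label{dunkl}

Until Subsection \ref{proofhecke} the character $\tau\in\Irr(W)$ is arbitrary.
Let $E$ be a Euclidean space on which $W$ acts orthogonally with character
$\tau$. Identify $\h$ with its dual, let $x_1,\ldots,x_r$ be orthonormal
coordinates, and for $s\in\mathcal R$ let $\alpha_s=\sum_j\alpha_{sj}x_j$ be
the positive root, scaled to have squared length $2$. For $c\in\C$ put
$c_s:=cL(s)$. We abbreviate
$$m_\mu:=\omega_\mu-\omega_\tau,\qquad
b_\mu(n):=\mu(1)\langle\tau\psi_n,\mu\rangle .$$
The integers $b_\mu(n)$ are periodic in $n$ and hence bounded.

\subsection{Standard modules and monodromy}

We recall the setting of \cite{GGOR}, with the conventions of \cite{SA}. Let
$P=\bigoplus_{k\geq0}P_k$ be the space of $E$-valued polynomials on $\h$,
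graded by degree. For real $c$ it carries commuting Dunkl operators
$y_1,\ldots,y_r$ of degree $-1$, which make it the standard module of the
rational Cherednik algebra. They satisfy
\begin{equation}\label{cherednik}
[y_i,x_j]=\delta_{ij}-\sum_{s\in\mathcal R}c_s\alpha_{si}\alpha_{sj}\,s,
\qquad
\sum_jx_jy_j-\sum_{s\in\mathcal R}c_s\,s=k-c\,\omega_\tau\ \text{ on }P_k .
\end{equation}
The {\em contravariant form} $\beta_c$ is the $W$-invariant symmetric form on
$P$ that extends the form on $E=P_0$ and makes $y_j$ adjoint to $x_j$. The
$P_k$ are mutually orthogonal. The {\em Gaussian form} is
$\gamma_c(f,g):=\beta_c(\exp(\mathbf f)f,\exp(\mathbf f)g)$, where
$\mathbf f:=\frac12\sum_jy_j^2$. As $\exp(\mathbf f)$ is unipotent, $\beta_c$
and $\gamma_c$ have the same Gram determinant on
$P_{\leq N}:=\bigoplus_{k\leq N}P_k$.

Fix a point $x^0$ in the open fundamental chamber. The connection
$$d+\sum_{s\in\mathcal R}c_s\,d\log\alpha_s\,(1-s)$$
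on the complement of the complexified reflecting hyperplanes is flat and
$W$-equivariant. Its monodromy at $x^0$ is a representation $\pi_c$ of the
braid group on $E_\C$, entire in $c$, with $\pi_0=\tau$. The standard
generators $\sigma_s$ satisfy
$(\pi_c(\sigma_s)-1)(\pi_c(\sigma_s)+e^{-2\pi ic_s})=0$.

Let $d\lambda:=(2\pi)^{-r/2}e^{-|x|^2/2}dx$ be the standard Gaussian measure
on $\h$. We use the following theorem of Shelley-Abrahamson, which extends
results of Dunkl.

\begin{theorem}\label{weight} (\cite[Section 4]{SA})
There are analytic $\End(E_\C)$-valued functions $M_c$, $c\in\C$, on the
complement of the reflecting hyperplanes in $\h$, with $M_0=1$ and $M_c(x^0)$
entire in $c$, such that the following hold.
\begin{itemize}
\item[(a)] $M_c(wx)=wM_c(x)w^{-1}$ for $w\in W$, and
$dM_c=-\sum_{s\in\mathcal R}c_s\,d\log\alpha_s\,(sM_c+M_cs)$.
\item[(b)] For real $c$ the matrix $M_c(x^0)$ defines a Hermitian form on
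$E_\C$ that is invariant under $\pi_c$.
\item[(c)] For real $c$ close to $0$ we have
$\gamma_c(f,g)=\int_\h g^{tr}M_cf\,d\lambda$ for all $f,g\in P$.
\end{itemize}
\end{theorem}

The identity in (c) determines $M_c$, and $\gamma_c$ is real and symmetric.
By analytic continuation $M_c(x^0)$ is hence symmetric for all $c$, and real
for real $c$.

\begin{lemma}\label{growth}
Let $c$ be real and close to $0$. Then $M_c$ is positive definite and
homogeneous, and $M_c$ and $M_c^{-1}$ are square integrable for every Gaussian
measure. Moreover
\begin{equation}\label{detx}
\det M_c(x)=\det M_c(x^0)\prod_{s\in\mathcal R}
\bigl|\alpha_s(x)/\alpha_s(x^0)\bigr|^{-2c_s\tau(s)} .
\end{equation}
\end{lemma}

\begin{proof}
By equivariance it suffices to consider $x$ in the fundamental chamber.
Theorem \ref{weight} (a) gives $M_c(x)=A(x)^{tr}M_c(x^0)A(x)$, where
$$dA=-A\sum_sc_s\,d\log\alpha_s\,s,\qquad A(x^0)=1 .$$
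This yields \eqref{detx}. It also yields homogeneity, since $\sum_sc_ss$ is a
scalar on $E$. The matrix $M_c(x^0)$ is positive definite by continuity, and
hence so is $M_c(x)$. Along the segment from $x^0$ to $x$ each $\alpha_s$ is
monotone. So Gronwall's inequality gives
$\|A(x)^{\pm1}\|\leq\prod_s\max(t_s,t_s^{-1})^{|c_s|}$ with
$t_s:=\alpha_s(x)/\alpha_s(x^0)$. For small $c$ this implies the
integrability.
\end{proof}

In particular $\gamma_c$ and $\beta_c$ are positive definite for these $c$.

\subsection{The determinant of the contravariant form}

Put $d_N:=\binom{N+r}{r}$, so that $\dim(P_{\leq N})=\tau(1)d_N$. Let $G_N(c)$
be the Gram determinant of $\beta_c$ on $P_{\leq N}$, divided by its value at
$c=0$. The Laplace operator in the next proof is the one of the Dunkl--de Rham
complex, see \cite{DunklOpdam}.

\begin{proposition}\label{koszul}
For real $c$ close to $0$ and all $N$,
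$$\log G_N(c)=\sum_{n=1}^Nd_{N-n}\sum_{\mu\in\Irr(W)}
b_\mu(n)\log\Bigl(1+\frac{c\,m_\mu}{n}\Bigr).$$
\end{proposition}

\begin{proof}
Fix $n\geq1$ and put $C_i:=P_{n-i}\otimes\Lambda^i\h$, with the product of
$\beta_c$ and the standard form. Let $\varepsilon_j$ be exterior
multiplication by the $j$-th basis vector and $\iota_j$ its adjoint. The
Koszul differential $\partial:=\sum_jx_j\otimes\iota_j$ is independent of $c$
and makes $(C_i)$ an exact complex of $W$-modules. Its adjoint is
$\partial^*=\sum_jy_j\otimes\varepsilon_j$. On $\Lambda^i\h$ we have
$\sum_j\varepsilon_j\iota_j=i$ and
$\sum_{j,l}\alpha_{sl}\alpha_{sj}\varepsilon_l\iota_j=1-s$. So
\eqref{cherednik} gives
$$\square:=\partial\partial^*+\partial^*\partial
=\sum_jx_jy_j\otimes1+\sum_{j,l}[y_l,x_j]\otimes\varepsilon_l\iota_j
=n-c\,\omega_\tau+\sum_sc_s\,s\otimes s .$$
Thus $\square$ acts as $n+c\,m_\mu$ on the $\mu$-isotypic part of each $C_i$.

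Let $B_i$ be the kernel of $\partial$ on $C_i$, and $B_{-1}:=0$. The
orthogonal complement $B_i^\perp=\partial^*C_{i-1}$ is annihilated by
$\partial^*$. It is mapped isomorphically onto $B_{i-1}$ by $\partial$, and
$(\partial f,\partial g)=(\square f,g)$ for $f,g\in B_i^\perp$. For a subspace
$X$ that does not depend on $c$, write $g(X)$ for its Gram determinant divided
by the value at $c=0$. Take a basis of $C_i$ that consists of a basis of $B_i$
and preimages of a basis of $B_{i-1}$. It shows that
$$g(C_i)=g(B_i)\,g(B_{i-1})\,\det(\square/n\mid B_{i-1})^{-1}.$$
In the alternating product the factors $g(B_i)$ cancel, so
$$\prod_ig(P_{n-i})^{(-1)^i\binom ri}=\prod_i\det(\square/n\mid B_i)^{(-1)^i}.$$
As virtual characters $C_i=B_i+B_{i-1}$, and Newton's identity gives
$$\sum_i(-1)^iB_i=\sum_i(-1)^{i-1}i\,C_i
=\tau\sum_i(-1)^{i-1}i\,S^{n-i}\h\cdot\Lambda^i\h=\tau\psi_n .$$
Since $g(P_0)=1$, we arrive at the identity of formal power series
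$$(1-t)^r\sum_{k\geq0}t^k\log g(P_k)
=\sum_{n\geq1}t^n\sum_\mu b_\mu(n)\log(1+c\,m_\mu/n).$$
Divide by $(1-t)^{r+1}$ and compare the coefficients of $t^N$.
\end{proof}

\subsection{A limit theorem}

Let $\Pi_N$ be the orthogonal projection of $L^2(\lambda)\otimes E$ onto
$P_{\leq N}$. A matrix valued function $M$ acts by multiplication, and we
regard $\Pi_NM\Pi_N$ as an operator on $P_{\leq N}$. The last step of the
following proof is the method of Laptev and Safarov \cite{LaptevSafarov}.

\begin{proposition}\label{szego}
Let $M$ be a homogeneous function on $\h$ whose values are, almost everywhere,
positive definite symmetric endomorphisms of $E$. Assume that $M$ and $M^{-1}$
are square integrable for $d\nu:=e^{-|x|^2/4}dx$. Then, as $N\to\infty$,
$$\log\det(\Pi_NM\Pi_N)-\tr(\Pi_N(\log M)\Pi_N)=o(d_N).$$
\end{proposition}

\begin{proof}
For a function $A$ write $A_N(x):=A(x/\sqrt N)$. The left hand side does not
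change when $M$ is multiplied by a positive constant. By homogeneity we may
therefore replace $M$ by $M_N$.

Let $(h_i)$ be the orthonormal Hermite polynomials for $\lambda$. By Mehler's
formula
$$\sum_it^{\deg(h_i)}h_i(x)^2=(1-t^2)^{-r/2}\exp\bigl(t|x|^2/(1+t)\bigr).$$
For $N\geq2$ take $t=1-1/N$. Then $t^N\geq1/4$, and we obtain
$$\sum_{\deg(h_i)\leq N}h_i(x)^2e^{-|x|^2/2}\leq4N^{r/2}e^{-|x|^2/(4N)} .$$
As $d_N\geq N^r/r!$, there is a constant $\kappa$, depending only on $r$, with
\begin{equation}\label{dominate}
\tr(\Pi_NA_N\Pi_N)\leq\kappa\,d_N\int\tr(A)\,d\nu
\end{equation}
for all positive semidefinite matrix functions $A$.

Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. We claim that
\begin{equation}\label{offdiag}
\|(1-\Pi_N)M_N\Pi_N\|_2^2=o(d_N).
\end{equation}
First let $A$ be a matrix polynomial of degree $j$. The projection
$\Pi':=\Pi_N-\Pi_{N-j}$ has rank $o(d_N)$, and
$(1-\Pi_N)A_N\Pi_N=(1-\Pi_N)A_N\Pi'$. By the Cauchy--Schwarz inequality and
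\eqref{dominate},
$$\|A_N\Pi'\|_2^2\leq\|\Pi'\|_2\,\|A_N^{tr}A_N\Pi_N\|_2=o(d_N).$$
So \eqref{offdiag} holds for $A$ in place of $M$. Polynomials are dense in
$L^2(\nu)$, and \eqref{dominate} gives
$\|(M-A)_N\Pi_N\|_2^2\leq\kappa\,d_N\|M-A\|_{L^2(\nu)}^2$. This proves
\eqref{offdiag}.

Now let $(f_i)$ be an orthonormal eigenbasis of $\Pi_NM_N\Pi_N$, with
eigenvalues $t_i>0$. The spectral measure of $M_N$ at $f_i$ is a probability
measure on $(0,\infty)$ with mean $t_i$ and variance
$\|(1-\Pi_N)M_Nf_i\|^2$. For $t,\epsilon>0$ Taylor's formula gives
$$\log t+\frac{\epsilon}{t}\ \geq\ \log(t+\epsilon)\ \geq\
\log t_i+\frac{t-t_i}{t_i+\epsilon}-\frac{(t-t_i)^2}{2\epsilon^2}.$$
Integrating this, and using Jensen's inequality for the lower bound, we find
$$0\leq\log t_i-((\log M_N)f_i,f_i)\leq\epsilon\,(M_N^{-1}f_i,f_i)
+\frac{\|(1-\Pi_N)M_Nf_i\|^2}{2\epsilon^2}.$$
Sum over $i$. By \eqref{dominate} and \eqref{offdiag} the result is at most
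$\epsilon\,\kappa\,d_N\int\tr(M^{-1})\,d\nu+o(d_N)$, and $\epsilon$ was
arbitrary.
\end{proof}

\subsection{The determinant of the weight function}

\begin{theorem}\label{product}
There is a real number $\eta$ such that for all $c\in\C$
$$\det M_c(x^0)=e^{\eta c}\prod_{\mu\in\Irr(W)}\ \prod_{n\geq1}
\Bigl(\Bigl(1+\frac{c\,m_\mu}{n}\Bigr)e^{-c\,m_\mu/n}\Bigr)^{b_\mu(n)} .$$
\end{theorem}

\begin{proof}
As the $b_\mu(n)$ are bounded, the double product defines a meromorphic
function $Q(c)$. Let $c$ be real and close to $0$. By Theorem \ref{weight} (c)
we have $G_N(c)=\det(\Pi_NM_c\Pi_N)$. Moreover
$$\tr(\Pi_N(\log M_c)\Pi_N)=\int\log\det M_c\sum_{\deg(h_i)\leq N}h_i^2\,d\lambda .$$
So Lemma \ref{growth} and Proposition \ref{szego} give
$$d_N^{-1}\log G_N(c)=\log\det M_c(x^0)+c\,\eta'_N+o(1),$$
where the real number $\eta'_N$ does not depend on $c$.

On the other hand $\log(1+c\,m_\mu/n)-c\,m_\mu/n=O(n^{-2})$, and the ratio
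$d_{N-n}/d_N\leq1$ tends to $1$ for fixed $n$. Proposition \ref{koszul} and
dominated convergence give
$$d_N^{-1}\log G_N(c)=\log Q(c)+c\,\eta''_N+o(1),$$
again with $\eta''_N$ independent of $c$. Hence $\eta''_N-\eta'_N$ converges
to some $\eta$, and $\det M_c(x^0)=e^{\eta c}Q(c)$ for small real $c$. The
theorem follows by analytic continuation.
\end{proof}

For the trivial character $M_c(x^0)$ is, up to an exponential factor, the
reciprocal of the Macdonald--Mehta integral. So Theorem \ref{product} may be
viewed as a determinantal version of the evaluation of that integral.

\subsection{Proof of Theorem \ref{hecke}}\label{proofhecke}

Let $\tau$ be of even degree and split by $L$. The assignment
$\rho_c(T_s):=e^{2\pi ic_s}\pi_c(\sigma_s)$ defines a representation of $H$ at
$u=e^{2\pi ic}$. View it over the field of meromorphic functions in $c$, which
splits $H$. Its character is a sum of irreducible characters $\mu_u$ and
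specialises to $\tau$ at $c=0$, so it is $\tau_u$. For $h$ and $F$ as in Lemma
\ref{element} we hence have $\det\rho_c(h)=F(e^{2\pi ic})$.

Put $J_c:=M_c(x^0)$ and let $c$ be real. The generator $\sigma_s$ is
represented by a path from $x^0$ to $sx^0$ that passes the wall of $s$ along a
small half circle. The complex conjugate path represents $\sigma_s^{-1}$. As
the connection has real coefficients, this gives
$\overline{\pi_c(\sigma_s)}=\pi_c(\sigma_s)^{-1}$. The invariance in Theorem
\ref{weight} (b) therefore says that
$$J_c\,\rho_c(T_s)=\rho_c(T_s)^{tr}J_c .$$
Both sides are entire, so this holds for all $c\in\C$. Since $J_c$ is
symmetric and $h^*=-h$, the matrix $J_c\,\rho_c(h)$ is skew-symmetric. Thus
$$\det(J_c)\,F(e^{2\pi ic})$$
is the square of an entire function, the Pfaffian. So for every $c_0\in\C$ the
order of $F$ at $e^{2\pi ic_0}$ has the same parity as the order of
$\det(J_c)$ at $c_0$.

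By Theorem \ref{product} all zeros of $\det(J_c)$ are rational. Hence $F$ has
even order at every non-zero complex number that is not a root of unity. The
order of $\det(J_c)$ at $c_0=-1/e$ is the sum of the $b_\mu(n)$ with
$m_\mu=ne$, which is $a_e(\tau)$. The choice $c_0=1/e$ gives the sum over
$m_\mu=-ne$ instead. As $F$ has rational coefficients, both sums have the
parity of the exponent of $\Phi_e$ in $F$. Together with Lemma \ref{monomial}
and $F(1)\neq0$ this shows that
$$F(u)\in z\,u^{k(\tau)}\prod_{e\geq2}\Phi_e(u)^{a_e(\tau)}\,(\Q(u)^\times)^2$$
for some $z\in\Q^\times$. Evaluating at $u=1$, where $F(1)$ represents
$d_\tau$, gives $z=d_\tau\prod_e\Phi_e(1)^{a_e(\tau)}$ modulo squares. \qed

\section{Groups of Lie type}\label{lie}

Let $p$ be an odd prime and let $G$ be the group of fixed points of a
Steinberg endomorphism of a connected reductive group over $\overline{\F}_p$.
Let $B=TU$ be a Borel subgroup, with $U$ its Sylow $p$-subgroup. From now on
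$W$ denotes the Weyl group of the $BN$-pair of $G$, with roots $\Sigma$ and
positive roots $\Sigma^+$. It is crystallographic since $p$ is odd. For
$w\in W$ choose a representative $\dot w\in G$ and put
$$q_w:=|BwB|/|B|,\qquad e_U:=\frac1{|U|}\sum_{g\in U}g,\qquad
Y_w:=q_w\,e_U\dot we_U .$$
If the lengths of $w$ and $w'$ add, then $q_{ww'}=q_wq_{w'}$ and
$Y_wY_{w'}\in Y_{ww'}T$. Modulo rational squares, $w\mapsto q_w$ is a
homomorphism. We write $*$ for the involution $g\mapsto g^{-1}$ of $\Q G$.

\subsection{Quadratic characters of the torus}\label{quadratic}

Let $\theta\in\Irr(T)$ with $\theta^2=1$, and let $W_\theta$ be its
stabiliser. Let $e_\theta=e_\theta^*\in\Q B$ be the idempotent of its
inflation to $B$. The algebra $\mathcal H:=e_\theta\Q Ge_\theta$ has the basis
$(Y_we_\theta\mid w\in W_\theta)$.

For a root $\alpha$, the Harish-Chandra induction of $\theta$ to the
corresponding Levi subgroup of rank one has one or two irreducible
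constituents. Let $p_\alpha(\theta)\geq1$ be the ratio of their degrees, read
as $1$ if there is only one. Put
$\Sigma_\theta:=\{\alpha\mid p_\alpha(\theta)\neq1\}$, so that
$w\Sigma_\theta=\Sigma_{w\theta}$, and
$$\mathcal D:=\{w\in W\mid w(\Sigma_\theta\cap\Sigma^+)\subseteq\Sigma^+\},
\qquad C:=\mathcal D\cap W_\theta .$$

\begin{theorem}\label{HK}
(\cite{HowlettKilmoyer}; see also \cite{HowlettLehrer,GeckHC})
The $p_\alpha(\theta)$ are powers of $p$, and $\Sigma_\theta$ is the root
system of a reflection subgroup $R$ of $W_\theta$. The group $C$ is abelian
and $W_\theta=R\rtimes C$. There are non-zero complex multiples $t_w$ of the
$Y_we_\theta$ such that
\begin{itemize}
\item[(a)] $(t_w\mid w\in R)$ is the standard basis of the Hecke algebra of
$R$ with parameters $p_\alpha(\theta)$;
\item[(b)] $t_at_w=t_{aw}$ and $t_wt_a=t_{wa}$ for all $a\in C$ and
$w\in W_\theta$.
\end{itemize}
\end{theorem}

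The set $\mathcal D$ is a transversal for $W/R$, and $\mathcal DC=\mathcal D$.
We need to know how this description interacts with the rational structure and
with the involution.

\begin{lemma}\label{rational}
\begin{itemize}
\item[(a)] For $w\in R$ we have $t_w\in\mathcal H$ and $t_w^*=t_{w^{-1}}$.
\item[(b)] For $w\in\mathcal D$ we have $Y_w^*Y_we_\theta=q_we_\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It is enough to treat a simple reflection $s=s_\alpha$ of $R$. Write
$y:=Y_se_\theta=zt_s$ with $z\in\C^\times$. Then
$$y^2=z^2p_\alpha(\theta)e_\theta+z(p_\alpha(\theta)-1)y .$$
As $y\in\Q G$ and $p_\alpha(\theta)\neq1$, the number $z$ is rational. From
$\dot s^{-1}\in\dot sT$ we get $t_s^*=\pm t_s$. The sign is $+$, because
$-t_s$ does not satisfy the quadratic relation of $t_s$.

(b) First let $w=s_\alpha$ be a simple reflection of $W$, so that
$\alpha\notin\Sigma_\theta$. The element $Y_w^*Y_we_\theta\in\mathcal H$ is
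supported on $B\cup BwB$, and its part on $B$ is $q_we_\theta$. If
$w\theta\neq\theta$, then all elements of $\mathcal H$ vanish on $BwB$. If
$w\theta=\theta$, then $w\in C$, and $Y_w^*Y_we_\theta=\pm(Y_we_\theta)^2$ is
a multiple of $e_\theta$ by Theorem \ref{HK} (b). The claim follows in both
cases.

In general let $w=s_l\cdots s_1$ be reduced, with simple roots $\alpha_i$. The
positive roots $s_1\cdots s_{i-1}\alpha_i$ are made negative by $w$, so they
do not lie in $\Sigma_\theta$. Hence the first case applies to $s_i$ and the
character $s_{i-1}\cdots s_1\theta$ for every $i$.
\end{proof}

Let $\mathcal H^0\leq\mathcal H$ be the span of the $t_w$ with $w\in R$. Write
$p_\alpha(\theta)=q^{L(s_\alpha)}$, with $q$ a power of $p$ and positive
integers $L(s_\alpha)$. The choice $q=p$ is always possible. Then
$\mathcal H^0$, with its involution, is the specialisation at $u=q$ of the
algebra $H$ of Section \ref{heckealg} for the pair $(R,L)$.

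Let $\chi\in\Irr(G)$ with $\chi(e_\theta)\neq0$. Its restriction to
$\mathcal H$ is an irreducible character. By Clifford theory its constituents
on $\mathcal H^0$ are labelled by the $C$-orbit of some $\tau\in\Irr(R)$. We
say that $\chi$ {\em belongs to} $(\theta,\tau)$, and we write $C_\tau$ for
the stabiliser of $\tau$ in $C$.

\begin{lemma}\label{clifford}
Let $\chi$ belong to $(\theta,\tau)$.
\begin{itemize}
\item[(a)] If $L$ does not split $\tau$, then $\tau$ has an exceptional factor
of type $E_7$ or $E_8$, and $\sqrt q\in\Q(\chi)$.
\item[(b)] If $\tau(1)$ is odd, then the restriction of $\chi$ to
$\mathcal H^0$ is multiplicity free.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On a component of type $G_2$ the two values of $L$ are equal or have ratio
$3$, so they have the same parity. An exceptional factor of $\tau$ therefore
lies on a component of $R$ of type $E_7$ or $E_8$. Each component of $W$
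contains at most one such component of $R$, and these types have no diagram
automorphisms. So all $C$-conjugates of $\tau$ have the same factor there. A
Galois automorphism that fixes $\chi$ permutes its constituents on
$\mathcal H^0$. It hence fixes the exceptional factor, and so it fixes
$\sqrt q$.

(b) Write the $\tau$-isotypic part of the complex $\mathcal H$-module as
$X\otimes X'$, where $X$ is the simple $\mathcal H^0$-module. For $a\in C_\tau$
the element $t_a$ acts as $A_a\otimes A'_a$, and by Clifford theory the $A'_a$
act irreducibly on $X'$. The module $X$ is defined over $\Q$, and so is
conjugation by $t_a$ on $\mathcal H^0$. Thus we may choose the $A_a$ rational.
As the $t_a$ commute, the commutator of two of the $A_a$ is a rational scalar
of determinant $1$. It is $1$ since $\dim(X)$ is odd. So the $A'_a$ commute as
well, and $\dim(X')=1$.
\end{proof}

If $L$ does not split $\tau$, we replace $(q,L)$ by $(\sqrt q,2L)$, which
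leaves $\mathcal H^0$ unchanged. With this convention $L$ always splits $\tau$
and $q\in\Q(\chi)$.

\subsection{The orthogonal discriminants}

Let $\chi\in\Irr(G)$ and put $n_\chi:=\langle\chi_{|U},1_U\rangle$. If
$n_\chi\neq0$, then by Harish-Chandra theory the characters of $T$ on the
$U$-fixed vectors form a single $W$-orbit. Let $\theta$ be one of them.

\begin{theorem}\label{main}
Let $G$ be a finite reductive group of odd characteristic $p$. Let
$\chi\in\Irr(G)$ have even degree and indicator $+$, and define $f_d$ and
$\delta_d$ as in Section \ref{forms} for $K:=\Q(\chi)$. Then $n_\chi$ is even
and
$$\disc(\chi)=\delta_p^{(\chi(1)-n_\chi)/f_p}\,\Delta\,(K^\times)^2,$$
where $\Delta$ is given as follows.
\begin{itemize}
\item[(a)] If $n_\chi=0$, then $\Delta=1$.
\item[(b)] If $\theta$ has order $d\geq3$, then $\Delta=\delta_d^{n_\chi/f_d}$.
\item[(c)] If $\theta^2=1$ and $\chi$ belongs to $(\theta,\tau)$ with
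$\tau(1)$ odd, then
$$\Delta=(-1)^{n_\chi/2}\prod_{w\in\mathcal D/C_\tau}q_w$$
for any choice of coset representatives.
\item[(d)] If $\theta^2=1$ and $\chi$ belongs to $(\theta,\tau)$ with
$\tau(1)$ even, then
$$\Delta=(-1)^{n_\chi/2}\,D_\tau(q)^{n_\chi/\tau(1)},$$
with $D_\tau$ from Definition \ref{invariants} for the pair $(R,L)$.
\end{itemize}
\end{theorem}

The splitting into the two factors, and with it the cases (a) and (b), follows
Hoyer and Nebe \cite{HoyerNebe,Thesis}.

\begin{proof}
Let $K'$ be the function field of the Severi--Brauer variety of the simple
component of $KG$ belonging to $\chi$. Then $K$ is algebraically closed in
$K'$, and $\chi$ is afforded by a $K'G$-module $V$. As the indicator is $+$,
this module carries a non-degenerate invariant symmetric form. It suffices to
compute $\disc(V)$ over $K'$.

We have $V=e_UV\perp(1-e_U)V$. Lemma \ref{cyclotomic} (b) applies to the
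second summand. It gives the factor $\delta_p^{(\chi(1)-n_\chi)/f_p}$ and
shows that $n_\chi$ is even. It remains to prove that $\Delta$ represents
$\disc(e_UV)$, which is clear in case (a).

In case (b) group the characters of $T$ on $e_UV$ according to their kernels.
This is an orthogonal decomposition over $K'$. On each summand $T$ acts
through a cyclic group of order $d$, whose generators are annihilated by
$\Phi_d$. So Lemma \ref{cyclotomic} (a) applies.

Now let $\theta^2=1$. The constituents of $e_\theta V$ on $\mathcal H^0$ have
characters with values in $\Q(q)\subseteq K$. So the isotypic components are
defined over $K'$. They are mutually orthogonal, by Lemma \ref{rational} (a)
and because the involution fixes the central idempotents of $\mathcal H^0$.
Let $X$ be the $\tau$-isotypic component. The others are the $Y_aX$ with
$a\in C$, and $Y_we_\theta V=e_{w\theta}V$ for $w\in\mathcal D$. Hence $e_UV$
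is the orthogonal sum of the spaces
$$Y_wY_aX\qquad(w\in\mathcal D/C,\ a\in C/C_\tau).$$
By Lemma \ref{rational} (b) the map $Y_wY_a$ is a similarity on $X$. Its
multiplier is $q_wq_a$, which is $q_{wa}$ modulo squares. The products $wa$
represent $\mathcal D/C_\tau$, and for these representatives Remark
\ref{skew} (a) gives
\begin{equation}\label{orbit}
\det(e_UV)=\det(X)^{n_\chi/\dim(X)}\prod_{w\in\mathcal D/C_\tau}q_w^{\dim(X)}.
\end{equation}

In case (c) Lemma \ref{clifford} (b) shows that $\dim(X)=\tau(1)$ is odd. So
$n_\chi/\dim(X)$ is even, and \eqref{orbit} is the asserted formula. For
$a\in C_\tau$ the map $Y_a$ is a similarity of the odd dimensional space $X$
onto itself. Its multiplier $q_a$ is therefore a square, so the choice of
representatives does not matter.

In case (d) the dimension of $X$ is even, so the product in \eqref{orbit} is a
square. Choose $h$ as in Lemma \ref{element} with $u_0=q$. Its image in
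$\mathcal H^0$ is skew-adjoint on $X$ by Lemma \ref{rational} (a), and has
determinant $F(q)^{\dim(X)/\tau(1)}$. By Theorem \ref{hecke} the quotient
$F/D_\tau$ is a square in $\Q(u)$, and it has neither a zero nor a pole at
$q$. Remark \ref{skew} (b) now gives $\det(X)=D_\tau(q)^{\dim(X)/\tau(1)}$,
and \eqref{orbit} finishes the proof.
\end{proof}

\begin{remark}
The discriminant of any orthogonally stable ordinary character of $G$ is
obtained from Theorem \ref{main} and the character table, as explained in
\cite[Section 5]{NP}. By \cite[Corollary 6.6]{NP} we also obtain the type $O+$
or $O-$ of the reductions modulo all primes not dividing $|G|$. For the other
primes at which the reduction is orthogonally stable, see
\cite[Theorem 6.4]{NP}.
\end{remark}

The discriminant fields of the sporadic groups $J_1$ and $O'N$ are not all
Galois over $\Q$ \cite[Section 7]{NP}. For the groups considered here such
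behaviour is very restricted.

\begin{corollary}\label{abelian}
In Theorem \ref{main} the field $K(\sqrt{\disc(\chi)})$ is abelian over $\Q$,
except possibly in case (d) when $\tau$ has a factor of degree $512$ on a
component $E_7$ or of degree $4096$ on a component $E_8$.
\end{corollary}

\begin{proof}
Outside these exceptions $q$ is rational by Lemma \ref{clifford} (a). So
$\disc(\chi)$ is a product of a rational number and of classes $\delta_d$. All
of these have square roots in cyclotomic fields.
\end{proof}

\section{Two examples}\label{examples}

In both examples $q$ is odd and $K=\Q$. Then $f_p=p-1$, and
$\delta_p^{(q-1)/(p-1)}$ is the class of $q^*:=(-1)^{(q-1)/2}q$.

\subsection{The triality groups ${}^3D_4(q)$}

Take $\theta=1$. Then $R=W$ is dihedral of order $12$, and $L$ takes the
values $3$ and $1$. The characters of even degree are the reflection character
$\tau_1$ and one further character $\tau_2$ of degree $2$. Both have
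$\omega_{\tau_j}=0$ and $d_{\tau_j}=3$. The only characters with positive
$\omega_\mu$ are the trivial one, with value $12$, and a linear character
$\varepsilon$, with value $6$. We have $\varepsilon\tau_j=\tau_{3-j}$, and
$\langle\tau_j,\psi_n\rangle$ is $1$ for $n\equiv\pm j\pmod6$ and $0$
otherwise. So the non-zero exponents are
$$a_3(\tau_1)=a_{12}(\tau_1)=1,\qquad a_3(\tau_2)=1,\quad a_6(\tau_2)=2 .$$
This case is small enough for a direct check. For the two simple reflections
$s,t$ the determinant of $T_sT_t-T_tT_s$ on $V_{\tau_j}$ is
$(u+u^3\pm u^2)(u^4+1\mp u^2)$, that is, $u\Phi_3\Phi_{12}$ and
$u\Phi_3\Phi_6^2$. This agrees with Theorem \ref{hecke} and shows that
$k(\tau_j)$ is odd.

For the corresponding unipotent characters $\chi_j$ the number
$(\chi_j(1)-2)/(q-1)$ has the parity of $(q-1)/2$. Theorem \ref{main} (d)
gives the following discriminants, where $\Phi_e$ stands for $\Phi_e(q)$.
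$$
\begin{array}{|c|c|c|c|}
\hline
\chi&\chi(1)&q\equiv1\pmod4&q\equiv3\pmod4\\
\hline
\chi_1&\frac12q^3\Phi_2^2\Phi_6^2&-q\Phi_3\Phi_{12}&\Phi_3\Phi_{12}\\[2pt]
\chi_2&\frac12q^3\Phi_2^2\Phi_{12}&-q\Phi_3&\Phi_3\\
\hline
\end{array}
$$

\subsection{The symplectic groups $\Sp_4(q)$}

Here $T\cong\F_q^\times\times\F_q^\times$. Let $\theta$ have order $2$ on both
factors. Then $\Sigma_\theta$ consists of the short roots and $R$ is of type
$A_1\times A_1$. Moreover $\mathcal D=C=\{1,s\}$, where the reflection $s$ in
the long simple root swaps the two factors of $R$.

Let $\tau$ be trivial on one factor and the sign on the other. Then
$C_\tau=1$, and a single character $\chi$ belongs to $(\theta,\tau)$. It has
degree $q(q^2+1)$ and $n_\chi=2$. It is afforded by a rational representation,
since its $\mathcal H$-module is induced from a one-dimensional
$\mathcal H^0$-module. As $(\chi(1)-2)/(q-1)=q^2+q+2$ is even, Theorem
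\ref{main} (c) gives
$$\disc(\chi)=(q^*)^{q^2+q+2}\,(-q)\,(\Q^\times)^2=-q\,(\Q^\times)^2 .$$

\end{document}
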